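# A short proof that spatial depth characterizes probability measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Sanz and Konen proved that the spatial depth of a probability measure on a separable Hilbert space determines the measure. They also described the exceptions that arise when two depths agree only on a dense set. We give a short, self-contained proof of the whole theorem, with no assumption on moments, atoms or dimension. A recursion on spatial quantiles replaces their subgradient flow. One Gaussian computation, valid in every dimension, replaces their use of Carlson's theorem. A single ellipse identifies the exceptional pairs.

## 1. Introduction

Let $H\neq\{0\}$ be a separable real Hilbert space, of finite or infinite dimension. Throughout, $P$ and $Q$ are Borel probability measures on $H$. Put $u(x)=x/\|x\|$ for $x\ne0$ and $u(0)=0$. The *spatial distribution function* and the *potential* of $P$ are
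$$
F_P(x)=\int u(x-z)\,dP(z),\qquad h_P(x)=\int\big(\|x-z\|-\|z\|\big)\,dP(z).
$$
The *spatial depth* of $x$ is $1-\|F_P(x)\|$, and a *median* of $P$ is a minimizer of $h_P$. These notions go back to [3, 11, 17].

Parts (i)–(iii) below are the main theorem of González-Sanz and Konen [7, Theorem 1.2]. Part (iv) is their Theorem 1.1, on which their proof of (i)–(iii) rests.

**Theorem 1** (González-Sanz and Konen). *Suppose that $\|F_P\|=\|F_Q\|$ on a dense subset of $H$.*

*(i) If $\|F_P\|=\|F_Q\|$ on all of $H$, then $P=Q$.*

*(ii) If $\dim H\ge2$ and $P\ne Q$, then there are distinct $a,b\in H$ and $\beta\in(1/2,1]$ with*
$$P=\beta\delta_a+(1-\beta)\delta_b,\qquad Q=(1-\beta)\delta_a+\beta\delta_b .$$

*(iii) If $\dim H=1$ and $P\neq Q$, then $P$ and $Q$ have unique medians $a$ and $b$, respectively. The two measures coincide on the Borel subsets of $H\setminus\{a,b\}$ and give no mass to the open interval joining $a$ and $b$. Moreover $P\{a\}>0$ and $Q\{b\}>0$.*

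*(iv) If $F_P=F_Q$ on a dense set, then $P=Q$.*

We deduce all four parts from one equivalence. For distinct $a,b\in H$, call $\{a+t(a-b):t\ge0\}$ and $\{b+t(b-a):t\ge 0\}$ the *outer rays* of $a,b$.

**Theorem 2.** *Let $P\neq Q$. Then $\|F_P\|=\|F_Q\|$ on some dense set if and only if there are distinct $a,b\in H$ and $c>0$ such that*

*(A) $P-Q=c(\delta_a-\delta_b)$;*

*(B) $P+Q$ gives mass $1$ to each outer ray of $a,b$;*

*(C) if $\dim H\ge2$, then $P+Q=\delta_a+\delta_b$.*

### Previous work

To my knowledge, the proof in [7] is the only existing proof of Theorem 1. Two of its ingredients have a longer history.

*Recovering a measure from its potential.* Koltchinskii [12] showed that $F_P$ determines $P$ in finite dimension. In infinite dimension, for measures with a first moment, uniqueness for potentials goes back to Linde [13] and Gorin and Koldobskii [8]. Lyons [14] gave a Gaussian proof of that case. Arbitrary measures were treated in [7].

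*Recovering a convex function from its slope.* A continuous convex function on $H$ that is bounded below is determined, up to a constant, by the least norm of its subgradients at each point. This was proved with gradient flows by Boulmezaoud, Cieutat and Daniilidis [1] in the smooth case, and by Pérez-Aros, Salas and Vilches [15] in general. Daniilidis and Salas [4] gave a metric version, and Ivanov and Zlateva [9] gave proofs based on Ekeland's variational principle. These results do not apply directly here, because $\|F_P\|$ need not be the slope of $h_P$ at an atom. They also do not identify the exceptional pairs.

### What is new

The contribution is the proof. Theorem 2 is only a mild sharpening of what is stated in [7]. The table compares the two arguments.

| Step | In [7] | Here |
|---|---|---|
| Atoms | Analysis of the times at which a flow meets an atom | One identity (Lemma 3), applied at the outset |
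| From depth to potential | Existence, chain rule and weak convergence for subgradient flows | A recursion on quantiles and two inequalities |
| From potential to measure | A cited inversion theorem in finite dimension; a basis built by Zorn's lemma, Carlson's theorem and Fourier transforms in infinite dimension | One second difference and a Gaussian integral, in all dimensions |
| Measures on a line | Case analysis of the median intervals | The difference of the distribution functions is a multiple of an indicator |
| Reduction to two atoms | Second-order expansions and analysis of an inverse-distance potential | Three values of the potential on one ellipse |

Several ideas are borrowed.

- The use of potentials and the split between collinear and non-collinear measures follow [7]. The identity in Lemma 3 also appears there, in the last step of the proof of (i).
- Comparing one function with $\lambda$ times another and letting $\lambda\uparrow1$ is a device of [4, 9]. Our recursion is the difference-of-convex algorithm [16] applied to $h_P-\lambda h_Q$. I have not seen that algorithm used to prove a determination theorem.
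- Gaussian random Fourier transforms like the one in Lemma 4 are used by Dehling et al. [6] and Janson [10]. The second difference is what lets us use them without moments.

None of the results just mentioned is assumed. Besides basic integration theory and the elementary properties of Gaussian series, we use only two textbook facts.

**(T1)** A continuous convex function on $H$ that tends to $+\infty$ as $\|x\|\to\infty$ attains its minimum [2, Corollary 3.23].

**(T2)** A finite Borel measure $\nu$ on $H$ is determined by its Fourier transform $y\mapsto\int e^{i\langle y,z\rangle}d\nu(z)$ [5, Chapter 1].

## 2. Quantiles and atoms

The integrand defining $h_P$ is convex and $1$-Lipschitz in $x$, and it vanishes at $x=0$. So $h_P$ has the same three properties. Dominated convergence, with dominating function $1$, gives
$$
h_P(x)/\|x\|\to1\qquad\text{as }\|x\|\to\infty, \tag{1}
$$
and, for every unit vector $v$,
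$$
\lim_{t\downarrow0}\frac{h_P(x+tv)-h_P(x)}{t}=\langle F_P(x),v\rangle+P\{x\}. \tag{2}
$$

Call $x$ a *$\xi$-quantile* of $P$ if it minimizes $h_P-\langle\xi,\cdot\rangle$. By (1) and (T1), a $\xi$-quantile exists whenever $\|\xi\|<1$. In particular, medians exist.

A point minimizes a convex function exactly when all directional derivatives there are nonnegative. So by (2), $x$ is a $\xi$-quantile of $P$ if and only if $\|F_P(x)-\xi\|\le P\{x\}$. Put
$$
\sigma_P(x)=\|F_P(x)\|-P\{x\},\qquad \sigma_P^+=\max(\sigma_P,0)\le 1 .
$$
Then
$$
\sigma_P^+(x)=\min\{\|\xi\|: x\text{ is a $\xi$-quantile of }P\}. \tag{3}
$$
In particular, $x$ is a median of $P$ if and only if $\sigma_P(x)\le0$.

The hypothesis on the depths will be used through the following identity.

**Lemma 3.** *If $\|F_P\|=\|F_Q\|$ on a dense set $D$, then for every $x\in H$ and every unit vector $v$,*
$$
\big\|F_P(x)+P\{x\}v\big\|=\big\|F_Q(x)+Q\{x\}v\big\|. \tag{4}
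$$

*Proof.* Choose $x_n\in D$ with $\|x_n-x-v/n\|<1/n^2$. Then $u(x_n-z)$ tends to $u(x-z)$ if $z\ne x$, and to $v$ if $z=x$. By dominated convergence, $F_P(x_n)\to F_P(x)+P\{x\}v$ in norm. The same holds for $Q$. ∎

## 3. The potential determines the measure

**Lemma 4.** *If $h_P=h_Q$, then $P=Q$.*

*Proof.* Let $(e_j)$ be an orthonormal basis of $H$, and let $(g_j)$ be independent standard normal variables. Put
$$W(x)=\sum_j g_j\langle x,e_j\rangle,$$
with $W(x)=0$ where the series diverges. Then $W$ is jointly measurable in $x$ and the sample point. For each fixed $x$ the series converges almost surely and in $L^2$. So $W$ is a centred Gaussian process with covariance $\langle x,y\rangle$, and $W(x\pm y)=W(x)\pm W(y)$ almost surely for each fixed pair $x,y$.

Since $\int_0^\infty(1-\cos tw)\,t^{-2}dt=\frac\pi2|w|$ and $\mathbb E|W(x)|=\sqrt{2/\pi}\,\|x\|$, we have
$$
\|x\|=\sqrt{2/\pi}\;\mathbb E\int_0^\infty\frac{1-\cos (tW(x))}{t^2}\,dt .
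$$
Take the second difference $k(x)=\|x+e_1\|+\|x-e_1\|-2\|x\|$. The addition formula for the cosine gives
$$
k(x)=\mathbb E\int_0^\infty\cos\big(tW(x)\big)\,\rho(t)\,dt,\qquad \rho(t)=2\sqrt{2/\pi}\;\frac{1-\cos (tg_1)}{t^2}.
$$
The random weight $\rho$ is positive almost everywhere, and $\mathbb E\int_0^\infty\rho(t)\,dt=2$ is finite.

Let $\mu=P-Q$. For every $x$, the integral $\int k(x-z)\,d\mu(z)$ is a second difference of $h_P-h_Q$, so it is zero. Integrate it against $d\mu(x)$. Fubini's theorem applies because $\rho$ is integrable, and it gives
$$
0=\iint k(x-z)\,d\mu(z)\,d\mu(x)=\mathbb E\int_0^\infty\Big|\int e^{itW(z)}d\mu(z)\Big|^2\rho(t)\,dt .
$$
Hence there is a nonrandom $t>0$ such that $\int e^{itW(z)}d\mu(z)=0$ almost surely.

Fix $y\in H$, multiply this equality by the integrable variable $e^{W(y)}$, and take expectations:
$$
0=\int\mathbb E\,e^{W(y)+itW(z)}\,d\mu(z)=e^{\|y\|^2/2}\int e^{it\langle y,z\rangle}\,e^{-t^2\|z\|^2/2}\,d\mu(z).
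$$
Since $y$ is arbitrary, (T2) shows that $e^{-t^2\|z\|^2/2}dP(z)=e^{-t^2\|z\|^2/2}dQ(z)$. The density is strictly positive, so $P=Q$. ∎

## 4. Measures not concentrated on a line

In this section and the next, **we assume that $\|F_P\|=\|F_Q\|$ on a dense set**, so that (4) holds. We write $M=(P+Q)/2$.

**Proposition 5.** *If $M$ is not concentrated on a line, then $P=Q$.*

*Proof.* **Step 1: $\sigma_P^+=\sigma_Q^+$.** Minimizing both sides of (4) over $v$ gives $|\sigma_P|=|\sigma_Q|$ everywhere.

If $x\neq y$, then $\|x+y-2z\|<\|x-z\|+\|y-z\|$ for every $z$ off the line through $x$ and $y$. So $h_M$ is strictly convex, and $M$ has exactly one median $m$. For $x\ne m$, the triangle inequality gives
$$\sigma_P(x)+\sigma_Q(x)\ge2\sigma_M(x)>0,$$
and therefore $\sigma_P(x)=\sigma_Q(x)>0$.

Thus no point other than $m$ is a median of $P$ or of $Q$. Since medians exist, $m$ is the median of both, and $\sigma_P^+(m)=\sigma_Q^+(m)=0$. Hence $\sigma_P^+=\sigma_Q^+$ on all of $H$.

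**Step 2: $h_P=h_Q$.** Fix $x_0\in H$ and $\lambda\in(0,1)$. Given $x_n$, define $\xi_n$ and $x_{n+1}$ as follows:

> $\xi_n$ is the shortest vector such that $x_n$ is a $\xi_n$-quantile of $Q$, and $x_{n+1}$ is a $\lambda\xi_n$-quantile of $P$.

The point $x_{n+1}$ exists because $\|\lambda\xi_n\|\le\lambda<1$. By (3) and Step 1,
$$\|\xi_{n+1}\|=\sigma_Q^+(x_{n+1})=\sigma_P^+(x_{n+1})\le\lambda\|\xi_n\|,$$
so $\|\xi_n\|\le\lambda^n$. Since $x_n$ is a $\xi_n$-quantile of $Q$,
$$
0\le h_Q(x_n)-h_Q(m)\le\langle\xi_n,x_n-m\rangle\le\lambda^n\|x_n-m\|.
$$
By (1), this forces $(x_n)$ to be bounded. It then gives $h_Q(x_n)\to h_Q(m)$.

The minimizing properties of $x_{n+1}$ and of $x_n$ give, respectively, the two inequalities
$$
h_P(x_n)-h_P(x_{n+1})\ \ge\ \lambda\langle\xi_n,x_n-x_{n+1}\rangle\ \ge\ \lambda\big(h_Q(x_n)-h_Q(x_{n+1})\big).
$$
So $h_P-\lambda h_Q$ is nonincreasing along the sequence, and
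$$
h_P(x_0)-\lambda h_Q(x_0)\ \ge\ h_P(x_n)-\lambda h_Q(x_n)\ \ge\ h_P(m)-\lambda h_Q(x_n).
$$
Let $n\to\infty$ and then $\lambda\uparrow1$. We get $(h_P-h_Q)(x_0)\ge(h_P-h_Q)(m)$. Exchanging $P$ and $Q$ gives the reverse inequality. So $h_P-h_Q$ is constant, and its value at the origin is $0$. Lemma 4 now gives $P=Q$. ∎

## 5. Measures concentrated on a line

Translating or dilating both measures preserves our assumption, because $u(rx)=u(x)$ for $r>0$. We use this freely.

**Proposition 6.** *If $P\ne Q$, then (A) and (B) hold for some distinct $a,b\in H$ and some $c>0$.*

*Proof.* By Proposition 5, $M$ is concentrated on a line. After a translation, this line is $\mathbb Re$ with $\|e\|=1$. Identify it with $\mathbb R$, and let $G_P(t)=P(-\infty,t]$ and $G_Q(t)=Q(-\infty,t]$. Then
$$
F_P(te)+P\{te\}\,e=\big(2G_P(t)-1\big)e, \tag{5}
$$
and likewise for $Q$. So (4) with $v=e$ says that $|2G_P-1|=|2G_Q-1|$ everywhere. In other words, $G_P=G_Q$ outside the set
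$$I=\{t:G_P(t)+G_Q(t)=1\}.$$

The function $G_P+G_Q$ is nondecreasing with limits $0$ and $2$, so $I$ is a bounded interval. On $I$ the nondecreasing functions $G_P$ and $G_Q$ have constant sum, so each is constant there. Hence
$$G_P-G_Q=c\,\mathbf 1_I$$
for some $c\in\mathbb R$.

Since $P\ne Q$, we have $c\ne0$ and $I\ne\emptyset$. Right-continuity then forces $I=[a,b)$ with $a<b$. Thus $P-Q=c(\delta_a-\delta_b)$. Since $G_P+G_Q=1$ on $[a,b)$, the measure $P+Q$ gives mass $1$ to each of $(-\infty,a]$ and $[b,\infty)$. If $c<0$, exchange the names of $a$ and $b$. ∎

**Proposition 7.** *If (A) and (B) hold and $\dim H\ge2$, then $P+Q=\delta_a+\delta_b$.*

*Proof.* After a translation and a dilation, $a=-e$ and $b=e$ with $\|e\|=1$. Choose a unit vector $f\perp e$. We show that $h_M$ is constant on the half-ellipse
$$
x(\theta)=\sqrt2\,(\cos\theta)\,e+(\sin\theta)\,f,\qquad0\le\theta\le\pi .
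$$
Its foci are $a$ and $b$: indeed $\|x(\theta)-a\|=\sqrt2+\cos\theta$ and $\|x(\theta)-b\|=\sqrt2-\cos\theta$.

Fix $\theta\in(0,\pi)$, and write $x=x(\theta)$, $u_a=u(x-a)$ and $u_b=u(x-b)$. The unit vectors $u_a,u_b$ form a basis of the plane spanned by $e$ and $f$. Differentiating $\|x(\theta)-a\|+\|x(\theta)-b\|=2\sqrt2$ shows that $x'(\theta)\perp u_a+u_b$. Also $u_a-u_b\perp u_a+u_b$. So $x'(\theta)$ is a multiple of
$$c(u_a-u_b)=F_P(x)-F_Q(x).$$

The point $x$ lies off the line $\mathbb Re$ that carries $M$, so (4) reads $\|F_P(x)\|=\|F_Q(x)\|$. This says that $F_P(x)-F_Q(x)$ is orthogonal to $F_P(x)+F_Q(x)=2F_M(x)$. Differentiating under the integral sign, where the derivatives are bounded by $\sqrt2$, we get
$$
\frac{d}{d\theta}h_M(x(\theta))=\langle F_M(x),x'(\theta)\rangle=0 .
$$

By continuity, $h_M(\sqrt2e)=h_M(f)=h_M(-\sqrt2e)$. Since $|t-\sqrt2|+|t+\sqrt2|=2\max(\sqrt2,|t|)$ for real $t$, it follows that
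$$
0=h_M(f)-\frac{h_M(\sqrt2e)+h_M(-\sqrt2e)}2=\int\Big(\sqrt{1+\|z\|^2}-\max\big(\sqrt2,\|z\|\big)\Big)\,dM(z).
$$
By (B), $M$ is concentrated on $\{te:|t|\ge1\}$. The integrand is zero when $\|z\|=1$ and strictly positive when $\|z\|>1$. So $M$ is concentrated on $\{a,b\}$, and (B) gives $P+Q=\delta_a+\delta_b$. ∎

## 6. Proofs of the theorems

*Proof of Theorem 2.* Propositions 6 and 7 show that (A)–(C) are necessary. Conversely, assume (A)–(C) and let $x\notin\{a,b\}$. By (A),
$$
\|F_P(x)\|^2-\|F_Q(x)\|^2=c\,\big\langle F_P(x)+F_Q(x),\ u(x-a)-u(x-b)\big\rangle .
$$
If $\dim H\ge2$, the first vector in the inner product is $u(x-a)+u(x-b)$ by (C), and this is orthogonal to the second. If $\dim H=1$, the first vector vanishes between $a$ and $b$ by (B), and the second vanishes at the remaining points. So $\|F_P\|=\|F_Q\|$ on $H\setminus\{a,b\}$. ∎

*Proof of Theorem 1.* Suppose that $P\ne Q$, and take $a,b,c$ from Theorem 2.

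(i) Maximizing both sides of (4) over $v$ at $x=a$ gives $\|F_P(a)\|+P\{a\}=\|F_Q(a)\|+Q\{a\}$. Hence $\|F_Q(a)\|-\|F_P(a)\|=c>0$, so the two depths differ at $a$.

(ii) Add and subtract the identities in (A) and (C). This gives the stated formulas with $\beta=(1+c)/2>1/2$, and $\beta=P\{a\}\le1$.

(iii) By (A), $P$ and $Q$ coincide off $\{a,b\}$, and $P\{a\}\ge c$ and $Q\{b\}\ge c$. By (B), the open interval joining $a$ and $b$ has no mass. It remains to identify the medians.

Orient $H\cong\mathbb R$ so that $a<b$. By (A) and (B), $G_P(a)=(1+c)/2$ and $G_Q(a)=(1-c)/2$. So $G_P(t)>1/2$ for $t\ge a$, while $G_P(t)=G_Q(t)\le G_Q(a)<1/2$ for $t<a$. By (2) and (5), the right derivative of the convex function $h_P$ is $2G_P-1$. Hence $a$ is the unique median of $P$. By symmetry, $b$ is the unique median of $Q$.

(iv) By (A), $F_P(x)-F_Q(x)=c\big(u(x-a)-u(x-b)\big)$. This is nonzero on a neighbourhood of $(a+b)/2$, so $F_P$ and $F_Q$ do not agree on a dense set. ∎
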